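# Coherence is all or nothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the coherence conditions of an algebraic structure can be dispensed with, and when their tower can be brought to an end. Let $T$ be a Lawvere theory whose operations include those of a group, or those of a finite algebra with a Taylor term. We prove that exactly one of the following holds:

- $T$ is congruence meet-semidistributive, and every presentation of $T$ by operations and equations is already coherent in all dimensions.
- Every coherent presentation of $T$ has conditions in every dimension.

Auxiliary operations do not help: if a theory presented in bounded dimension implies such a coherent structure, all its models are homotopy discrete. The proof uses two obstructions, one from the boundary of a simplex and one from Morava K-theory. We apply the result to pseudo-algebras in $\mathbf{Cat}$ and to finite algebras.

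## 1. Introduction

When an algebraic structure is carried by a category, its equations become isomorphisms, and these are subjected to coherence axioms such as Mac Lane's pentagon [Mac]. When it is carried by a space or a higher category, the axioms become homotopies and call for further axioms, as in Stasheff's associahedra [St].

Hermida [H] showed how to dispense with the axioms for a large class of 2-monads. After a change of the ambient 2-category, the coherent structure becomes a universal property. For monoidal categories the new base consists of multicategories, which carry data of every arity. This leaves open whether such a change is needed. A better choice of operations and equations might make coherence automatic, or at least make it follow from conditions of bounded dimension.

To make the question precise we use the following identifications, explained in §2.

> coherent presentation of $T$ ≡ cell decomposition of $T$ as a homotopical theory
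>
> operations, equations, coherence axioms, … ≡ cells of dimension 0, 1, 2, …

There are then two questions about a Lawvere theory $T$.

1. Does it have a coherent presentation with no cells above dimension 1?
2. Does it have one of bounded dimension, allowing any number of cells?

Call a theory **admissible** if it receives a map from one of the following:

- the theory of groups;
- a locally finite Lawvere theory with a Taylor term (§3).

The first case includes all varieties of groups, rings, modules and Lie algebras, with any further operations. The second includes the variety of every finite algebra that satisfies a non-trivial idempotent Maltsev condition, for instance a finite lattice or quasigroup.

**Theorem A.** *Every model in spaces of a finite-dimensional admissible theory is homotopy discrete.*

**Theorem B.** *For an admissible Lawvere theory $T$, exactly one of the following holds.*

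1. *$T$ is congruence meet-semidistributive, and every presentation of $T$ by operations and equations is a coherent presentation.*
2. *Every coherent presentation of $T$ has cells in every positive dimension.*

Thus the two questions have the same answer, and it can be read off from congruence lattices. Theorem A allows arbitrary auxiliary operations. For example, no system of operations and homotopies of bounded dimension can force a space to be a loop space, unless it also forces the space to be discrete. Neither the Taylor condition nor local finiteness can simply be dropped (§9).

**Earlier work.** Taylor [T] related the idempotent identities of a topological algebra to its homotopy groups. Proposition 3.3 is a version of his argument, and alternative 1 of Theorem B follows quickly from it and from [KS, Li]. The main new content is Theorem A and alternative 2.

Particular towers have long been known to be infinite. For monoids this goes back to Stasheff. For $\mathbb F_p$-vector spaces it follows from the computations of Breen [Br] and Bökstedt [Bö], interpreted as cohomology of a theory [JP]. Schwede [Sch] connected algebraic theories with ring spectra, and §5 is in that spirit. Rewriting methods [Be, Co, Mi, I] construct coherence axioms or resolutions from a convergent presentation, whereas we seek lower bounds valid for all presentations. I know of no earlier criterion for the tower to terminate.

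**Overview.** Part I contains the general theory. In §2 we establish two lifting properties of finite-dimensional theories. In §3 we translate non-discreteness into the existence of a module. The two obstructions occupy §4 and §5, and the main theorems follow in §6. Part II treats categories (§7), finite algebras (§8) and the limits of the result (§9).

# Part I. General theory

## 2. Preliminaries on theories and cells

We use the language of ∞-categories and write $\mathcal S$ for spaces. A **theory** is an ∞-category $P$ with finite products whose objects are the powers $0,1,2,\dots$ of a distinguished object $1$. Maps of theories preserve products and this object. Put $P(n)=\mathrm{Map}_P(n,1)$.

Theories form a presentable ∞-category, modelled by Rezk's simplicial theories [R]. The functor $P\mapsto(P(n))_{n\ge0}$ is a conservative right adjoint. We write $F_n(K)$ for the free theory on a space $K$ of $n$-ary operations.

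Lawvere theories are the **discrete** theories, those with every $P(n)$ homotopy discrete. Truncating mapping spaces gives reflections $P\to\tau_{\le d}P$, and $\pi_0P=\tau_{\le0}P$ is a Lawvere theory.

An object $X$ of an ∞-category $\mathcal C$ with finite products has an endomorphism theory, with $\mathrm{End}(X)(n)=\mathrm{Map}(X^n,X)$. A **$P$-algebra** in $\mathcal C$ is an object $X$ with a map $P\to\mathrm{End}(X)$. Equivalently, it is a product-preserving functor $P\to\mathcal C$. A **model** is an algebra in $\mathcal S$, and $P(n)$ is the free model on $n$ generators. For a Lawvere theory $T$, the models are the homotopy coherent $T$-algebras [Ba].

**Definition 2.1.** A *$j$-cell* is attached to a theory by a pushout along some $F_n(S^{j-1})\to F_n(D^j)$. A *coherent presentation* of $P$ expresses it as the colimit of a sequence
$$P^{-1}\to P^0\to P^1\to\cdots,$$
where $P^{-1}$ is initial and $P^j$ arises from $P^{j-1}$ by attaching a set of $j$-cells. We say that $P$ has *dimension $\le d$* if it has a coherent presentation with $P=P^d$.

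Every theory has a coherent presentation, by the small object argument. An ordinary presentation of a Lawvere theory $T$ gives a theory $P^1$ with $\pi_0P^1=T$, in which each equation has become a homotopy. We call the presentation *coherent* if $P^1\to T$ is an equivalence.

**Lemma 2.2.** *Let $d\ge0$.*

1. *In any coherent presentation, $\tau_{\le d}P^{d+1}\to\tau_{\le d}P$ is an equivalence.*
2. *Suppose that $P$ has dimension $\le d$, and that $Q'\to Q$ is a map of theories for which each $Q'(n)\to Q(n)$ has $(d-1)$-connected fibres. Then every map $P\to Q$ lifts to $Q'$.*

*Proof.* For (1), a $d$-truncated space is local with respect to $S^{j-1}\to D^j$ when $j\ge d+2$. For (2), lift one cell at a time. The obstruction for a $j$-cell is a map from $S^{j-1}$ to a fibre, with $j\le d$. ∎

**Lemma 2.3 (Sections).** *Let $P$ have dimension $\le d$, where $d\ge0$, and let $\Lambda$ be a poset. Let $q\colon Y\to A$ be a map of $P$-algebras in $\mathrm{Fun}(\Lambda,\mathcal S)$. Suppose that:*

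- *every power $A^n$, $n\ge0$, is a coproduct of representable functors;*
- *$q$ has $d$-connected fibres at each object of $\Lambda$.*

*Then $q$ has a section which is a map of $P$-algebras.*

*Proof.* The space $\mathrm{Map}(A^n,A)$ is discrete. The fibres of
$$\mathrm{Map}(A^n,Y)\to\mathrm{Map}(A^n,A)$$
are products of fibres of $q$, so they are $d$-connected. In particular the underlying map of $q$ has a section $s$.

Regard $s$ as an object of the arrow category, and form the theory
$$Q'=P\times_{\mathrm{End}(A)\times\mathrm{End}(Y)}\mathrm{End}(s).$$
The fibre of $Q'(n)\to P(n)$ over an operation $f$ is the space of paths from $s\circ f_A$ to $f_Y\circ s^n$ in $\mathrm{Map}(A^n,Y)$. Both points lie over $f_A$, so this path space is $(d-1)$-connected.

By Lemma 2.2, $Q'\to P$ has a section. This makes $s$ a map of $P$-algebras. Since $A$ is discrete, $qs$ is also the identity as a map of algebras. ∎

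**Corollary 2.4.** *If $P$ has dimension $\le d$ and $\tau_{\le d}P$ is discrete, then $P$ is discrete. Consequently, if a Lawvere theory is not finite-dimensional, each of its coherent presentations has cells in every positive dimension.*

*Proof.* Apply Lemma 2.3, with $\Lambda$ a point, to $q\colon P(n)\to\pi_0P(n)$. We obtain a section $s$ of models. The endomorphism $sq$ of the free model $P(n)$ keeps each generator in its own component, so it is homotopic to the identity. Hence $P(n)$ is a retract of a discrete space.

Now suppose that a coherent presentation of a Lawvere theory $T$ has no $(d+1)$-cells, for some $d\ge 0$. By Lemma 2.2,
$$\tau_{\le d}P^d=\tau_{\le d}P^{d+1}\simeq T.$$
The first assertion gives $P^d\simeq T$. ∎

## 3. Modules and homotopy groups

For an additive ∞-category $\mathcal A$, let $\mathrm{Fam}(\mathcal A)$ be the ∞-category of families $(M_a)_{a\in A}$ indexed by sets. A morphism consists of a function $f$ on index sets and maps $M_a\to N_{f(a)}$. The product of $(M_a)$ and $(N_b)$ is $(M_a\oplus N_b)_{(a,b)}$. Additive functors induce product-preserving functors on families.

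**Definition 3.1.** A *module* for a theory $P$ is a $P$-algebra in $\mathrm{Fam}(\mathbf{Ab})$. It is *non-zero* if some $M_a$ is non-zero.

Modules depend only on $\pi_0P$. They are the usual Beck modules: the index set $A$ is an algebra, and each operation $f$ induces linear maps
$$M_{a_1}\oplus\dots\oplus M_{a_n}\to M_{f(a_1,\dots,a_n)},$$
compatibly with composition.

We recall some universal algebra.

- A Lawvere theory $T$ is *locally finite* if every $T(n)$ is finite.
- A *Taylor term* is a term $t$ with $t(x,\dots,x)=x$ which satisfies, for each position $i$, an identity $t(u_1,\dots,u_n)=t(v_1,\dots,v_n)$. Here all $u_j,v_j$ lie in $\{x,y\}$, with $u_i=x$ and $v_i=y$. For groups, $xy^{-1}z$ is a Taylor term.
- $T$ is *meet-semidistributive* if the congruences of every $T$-algebra satisfy
$$\alpha\wedge\beta=\alpha\wedge\gamma\ \Longrightarrow\ \alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma).$$
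- A congruence is *abelian* if $f(a,c)=f(a,c')$ implies $f(a',c)=f(a',c')$, for every term $f$ and all tuples with $a$ congruent to $a'$ and $c$ congruent to $c'$.
- A *weak difference term* is a term $m$ such that $m(a,b,b)=a=m(b,b,a)$ whenever $a$ and $b$ are related by an abelian congruence. It is necessarily idempotent.

We use three known results.

**(U1)** $T$ is meet-semidistributive if and only if no $T$-algebra has a non-trivial abelian congruence [KS, Li]. Such a theory has a Taylor term [KS, T].

**(U2)** A locally finite theory with a Taylor term has a weak difference term [HM, Theorems 7.12 and 9.6].

**(U3)** Let $m$ be a weak difference term and $\mu$ an abelian congruence. The $\mu$-class of any element $a$ is an abelian group with zero $a$ and addition $u+v=m(u,a,v)$. Each term operation restricts to a homomorphism from the classes of $a_1,\dots,a_n$ to the class of its value at $(a_1,\dots,a_n)$. This is the Gumm–Herrmann argument; see [KS].

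**Proposition 3.2.** *A meet-semidistributive Lawvere theory has no non-zero module. An admissible Lawvere theory which is not meet-semidistributive has one.*

*Proof.* For a module $M$, the kernel of $\coprod_aM_a\to A$ is an abelian congruence, by linearity. It is non-trivial if $M$ is non-zero. The first assertion therefore follows from (U1).

An admissible theory has a weak difference term. Indeed, groups have $xy^{-1}z$, locally finite Taylor theories have one by (U2), and an abelian congruence stays abelian when operations are forgotten. If the theory is not meet-semidistributive, (U1) supplies a non-trivial abelian congruence. By (U3), its classes form a non-zero module. ∎

**Proposition 3.3** (after Taylor [T]). *Suppose that $\pi_0P$ has a Taylor term. Then $P$ has a non-discrete model if and only if it has a non-zero module.*

*Proof.* A non-zero module gives the non-discrete model $\coprod_aK(M_a,1)$.

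Conversely, let $X$ be a model. We first show that the fundamental group $G$ of any component is abelian. The Taylor term preserves that component and induces a homomorphism $\varphi\colon G^n\to G$, well defined up to conjugation. By idempotence we may arrange that $\varphi(g,\dots,g)=g$.

Let $\varphi_j\colon G\to G$ be the restriction to the $j$-th factor, with image $N_j$. The subgroups $N_j$ commute pairwise and generate $G$, so they are normal. Hence $N'=\prod_{j\ne i}N_j$ is a normal subgroup centralising $N_i$.

Evaluate the $i$-th Taylor identity on the pair $(x,y)=(g,1)$. Its two sides are conjugate. The right side lies in $N'$ and the left side lies in $\varphi_i(g)N'$. Thus $\varphi_i(g)\in N'$, and $N_i$ is abelian. This holds for all $i$, so $G$ is abelian.

If $X$ is not discrete, let $k\ge1$ be least such that some component has $\pi_k\neq0$. On spaces with $(k-1)$-connected components, the functor
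$$X\longmapsto\big(H_k(X_a;\mathbb Z)\big)_{a\in\pi_0X}$$
preserves finite products, by the Künneth theorem. It therefore sends our model to a module. This module is non-zero by the Hurewicz theorem. ∎

**Corollary 3.4.** *If $\pi_0P$ is meet-semidistributive, then every model of $P$ is discrete, and $P\to\pi_0P$ is an equivalence.*

*Proof.* Combine (U1) with Propositions 3.2 and 3.3. For the last assertion, apply this to the free models $P(n)$. ∎

## 4. The obstruction from associativity

Let $\mathrm{Mon}$ be the Lawvere theory of monoids. Its models are the $A_\infty$-monoids.

**Theorem 4.1.** *Let $P$ be finite-dimensional and let $\mathrm{Mon}\to P$ be a map of theories. Then every module $(M_a)_{a\in A}$ for $P$ vanishes at the unit $e\in A$.*

*Proof.* Let $P$ have dimension $\le d$, where $d\ge0$. Put $n=d+3$ and $N=\{0,\dots,n\}$, and let $\Lambda$ be the poset of subsets of $N$. For $S\in\Lambda$, let $L_S\subseteq\Delta^n$ be the face spanned by $S$, and put $K_S=L_S\cap\partial\Delta^n$. Thus $K_S=L_S$ unless $S=N$.

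For a simplicial complex $K$, let $D(K)=C_*(K)/C_0(K)$ be the complex of integral oriented chains modulo vertices. It is concentrated in positive degrees. We write $\Omega^\infty$ for the underlying space of a connective chain complex.

**Step 1: two diagrams of algebras.** Define
$$Y_S=\coprod_{a\in A}\Omega^\infty\big(M_a\otimes D(K_S)[-1]\big),\qquad Z_S=\coprod_{a\in A}\Omega^\infty\big(M_a\otimes D(L_S)[-1]\big).$$
Both are obtained from the module by product-preserving functors. They are therefore $P$-algebras in $\mathrm{Fun}(\Lambda,\mathcal S)$, and the inclusions $K_S\subseteq L_S$ induce a map of algebras $q\colon Y\to Z$.

Since a simplex is acyclic, $Z_S$ is the discrete space
$$\coprod_a\Big\{(u_i)\in M_a^S:\ \sum u_i=0\Big\}.$$
A tuple of elements of $Z_N$ comes from $Z_S$ exactly when $S$ contains the union of their supports. Hence every power of $Z$ is a coproduct of representable functors.

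The map $q_S$ is an equivalence for $S\ne N$. The fibres of $q_N$ are the spaces $K(M_a,n-2)$, which are $d$-connected. By Lemma 2.3, $q$ has a section $s$ as a map of $P$-algebras, and hence as a map of $A_\infty$-monoids.

**Step 2: delooping.** Put $M=M_e$. The summands of $Y$ and $Z$ indexed by $e$ are submonoids, and $s$ preserves them. The induced monoid structure on the object $M$ of $\mathbf{Ab}$ is necessarily addition. So the monoid structures on these summands are their standard loop structures. Passing to classifying spaces gives a section $\bar s$ of the map of $\Lambda$-diagrams
$$\bar q\colon\Omega^\infty\big(M\otimes D(K_S)\big)\longrightarrow\Omega^\infty\big(M\otimes D(L_S)\big).$$

**Step 3: contracting a sphere.** Let $v\in M$. For any complex $K$, the chain map $c\mapsto v\otimes c$ gives a natural map
$$\gamma_K\colon|K|\to\Omega^\infty\big(M\otimes D(K)\big).$$
On $\Lambda\setminus\{N\}$ the map $\bar q$ is the identity. Therefore $\bar s\gamma_{L_S}\simeq\gamma_{K_S}$ as maps of diagrams on $\Lambda\setminus\{N\}$.

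The homotopy colimit of $|L_S|$ over this poset is $|\partial\Delta^n|$. The transformation $\bar s\gamma_{L_S}$ is defined on all of $\Lambda$. It follows that
$$\gamma_{\partial\Delta^n}\colon|\partial\Delta^n|\to\Omega^\infty\big(M\otimes D(\partial\Delta^n)\big)$$
extends, up to homotopy, over $|L_N|=|\Delta^n|$. Its adjoint chain map therefore kills the fundamental class. But the image of that class is $v$, under the identification
$$H_{n-1}\big(M\otimes D(\partial\Delta^n)\big)=M.$$
Hence $v=0$. ∎

## 5. The obstruction from finiteness

A finite algebra need not have a useful associative operation. Finiteness instead makes a certain shear transformation periodic, and we obstruct its periodicity.

### 5.1 A ring spectrum

Fix a prime $p$ and an integer $h\ge1$. Let $R=k(h)$ be connective Morava K-theory, constructed as a quotient of $MU$. We need the following facts.

- $R$ admits the structure of an associative, that is $E_1$, algebra over $MU$ [A, HW].
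- $\pi_*R=\mathbb F_p[v]$ with $|v|=2p^h-2$.
- The formal group law over $\pi_*R$ has non-zero $p$-series, since its coefficient of $x^{p^h}$ is a unit multiple of $v$.

A *free* $R$-module means a possibly infinite sum of unshifted copies of $R$.

**Lemma 5.1.** *If $N$ is a free $R$-module and $C$ is a finite cyclic group, then $N^1(BC)=0$.*

*Proof.* Let $r=|C|$. The space $BC$ is the circle bundle of the $r$-th power of the tautological line bundle over $\mathbb{CP}^\infty$. The cohomology $N^*(\mathbb{CP}^\infty)=N^*[[x]]$ is concentrated in even degrees. By the Gysin sequence, the odd cohomology of $BC$ is the kernel of multiplication by the series $[r](x)$.

This series is a composite of copies of $[p](x)$ and an invertible series, so it is non-zero over the domain $\mathbb F_p[v]$. Its lowest non-zero coefficient acts injectively on the free $\mathbb F_p[v]$-module $N^*$. The kernel is therefore zero. ∎

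### 5.2 A periodic shear

**Theorem 5.2.** *Let $P$ be finite-dimensional and let $T_0\to P$ be a map of theories, where $T_0$ is a locally finite Lawvere theory with a Taylor term. Then $P$ has no non-zero module.*

*Proof.* Let $P$ have dimension $\le d$. Suppose that $(M_a)_{a\in A}$ is a module with $M_b\ne0$. Choose a weak difference term $m$ of $T_0$ by (U2). It is idempotent, and it acts linearly on $M_b$, satisfying the Maltsev identities there. Hence it acts as
$$m(w,u,u')=w-u+u'.$$

**Step 1: lifting the module.** The $k$-th iterate of $z\mapsto m(z,x,y)$ acts on $M_b$ as $w\mapsto w+k(u'-u)$. Two such iterates coincide, because $T_0(3)$ is finite. So $M_b$ has bounded exponent, and $M_b/pM_b\ne0$ for some prime $p$. Replacing every $M_a$ by $M_a/pM_a$, we may assume that the module consists of $\mathbb F_p$-vector spaces.

Take $R=k(h)$ with $2p^h-2\ge d$. Choose free $R$-modules $\widetilde M_a$ with $\pi_0\widetilde M_a=M_a$. For free modules $N$ and $N'$, the map
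$$\mathrm{Map}_R(N,N')\to\mathrm{Hom}(\pi_0N,\pi_0N')$$
has $(2p^h-3)$-connected fibres. The same then holds in each arity for the map of endomorphism theories
$$\mathrm{End}\big((\widetilde M_a)_a\big)\to\mathrm{End}\big((M_a)_a\big),$$
since its fibres are products of these.

By Lemma 2.2, the module lifts to a $P$-algebra in families of free $R$-modules. Restricting to $T_0$, we obtain a product-preserving functor
$$\Phi\colon T_0\to\mathrm{Fam}(\text{free }R\text{-modules}).$$

**Step 2: an equivariant square in $T_0$.** Put $f(z)=m(z,x,x)$. By local finiteness, some iterate $f^\omega$ with $\omega\ge1$ is idempotent as an operation in $z$. Define endomorphisms of the objects $3$ and $2$ of $T_0$ by
$$\alpha(x,y,z)=\big(x,\ y,\ m(f^{\omega-1}(z),x,y)\big),\qquad \varepsilon(x,z)=\big(x,\ f^\omega(z)\big).$$
Then $\varepsilon^2=\varepsilon$. With $\iota(x,z)=(x,x,z)$ we have $\alpha\iota=\iota\varepsilon$.

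Let $\Gamma$ be the finite monoid generated by $\alpha$. Since $\iota$ is a monomorphism, $\alpha\mapsto\varepsilon$ defines a homomorphism $\Gamma\to\{1,\varepsilon\}$. We obtain a commutative square of $\Gamma$-objects in $T_0$:
$$
\begin{array}{ccc}
2&\xrightarrow{\ \iota\ }&3\\
\big\downarrow&&\big\downarrow\\
1&\xrightarrow{\ \Delta\ }&2 .
\end{array}
$$
The vertical maps forget $z$, and $\Delta$ is the diagonal. The monoid $\Gamma$ acts trivially on the bottom row, and it acts on the left column through $\{1,\varepsilon\}$.

**Step 3: local systems.** Apply $\Phi$ and evaluate the families at the indices $(b,\dots,b)$. All maps in the square, and all elements of $\Gamma$, preserve these indices, because $m$ is idempotent. With $N=\widetilde M_b$, we get a square of $R$-modules with coherent $\Gamma$-action:
$$
\begin{array}{ccc}
N^{\oplus2}&\longrightarrow&N^{\oplus3}\\
\big\downarrow&&\big\downarrow\\
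N&\longrightarrow&N^{\oplus2}.
\end{array}
$$
The vertical maps are projections, and the square induces the identity of $N$ on their fibres. It is therefore cartesian.

On $\pi_0$, the map $\varepsilon$ acts as the identity, and $\alpha$ acts by the shear
$$(u,u',w)\longmapsto(u,\ u',\ w-u+u').\tag{$*$}$$
A map of free $R$-modules which is invertible on $\pi_0$ is an equivalence. So $\Gamma$ acts by equivalences, and the square is a square of local systems on the classifying space of $\Gamma$.

The classifying space of a commutative monoid is that of its group completion, by Quillen's Theorem A. Here it is $BC$ for a finite cyclic group $C$.

The left column is pulled back from the classifying space of $\{1,\varepsilon\}$, which is contractible. Its fibre is therefore a constant local system. As the square is cartesian, the right column belongs to a fibre sequence of local systems
$$\underline N\longrightarrow\mathcal N\longrightarrow\underline N^{\oplus2},$$
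whose outer terms are constant and whose middle term is $N^{\oplus 3}$ with its action.

**Step 4: the contradiction.** This sequence is classified by a map $\underline N^{\oplus2}\to\Sigma\underline N$. Since $N^{\oplus 2}$ is free, the group of homotopy classes of such maps is a product of copies of $N^1(BC)$. It vanishes by Lemma 5.1.

The sequence therefore splits, and $\mathcal N$ is constant. In particular $\alpha$ acts as the identity on $\pi_0\mathcal N=M_b^{\oplus3}$. This contradicts $(*)$, since $M_b\neq0$. ∎

## 6. The dichotomy

*Proof of Theorem A.* Let $P$ be finite-dimensional and admissible. Then $\pi_0P$ has a Taylor term. By Proposition 3.3, it suffices to show that every module is zero.

If $P$ receives a map from a locally finite Taylor theory, this is Theorem 5.2. If it receives a map from the theory of groups, Theorem 4.1 gives $M_e=0$. Translation in the group $\coprod_aM_a$ puts each $M_a$ in bijection with $M_e$, so the whole module is zero. ∎

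*Proof of Theorem B.* If $T$ is meet-semidistributive, Corollary 3.4 applies to the theory $P^1$ of any presentation and gives $P^1\simeq T$. This is alternative 1.

Otherwise $T$ has a non-zero module by Proposition 3.2, and hence a non-discrete model. By Theorem A it is not finite-dimensional. Corollary 2.4 then gives alternative 2.

The two alternatives exclude each other, since the first provides a coherent presentation without 2-cells. ∎

**Remark 6.1.** In alternative 2, the failure of a truncated presentation is visible without going above its dimension. Suppose that $P$ has dimension $\le d$ and $\pi_0P=T$. Then $P$ is not discrete, so by Corollary 2.4 some $P(n)$ has a non-trivial homotopy group in a degree between $1$ and $d$.

**Remark 6.2.** Theorem 4.1 and Corollary 2.4 also apply to any Lawvere theory that has a monoid structure and a module non-zero at its unit. Examples are monoids, commutative monoids and semirings. All their coherent presentations have cells in every positive dimension, whichever generating operations are chosen.

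# Part II. Applications

## 7. Pseudo-algebras in Cat

Let $(\Sigma,E)$ be a presentation of $T$, with associated theory $P^1$. A **$(\Sigma,E)$-category** is a category with a functor for each operation and a natural isomorphism for each equation, subject to no axioms. Equivalently, it is a $P^1$-algebra in the $(2,1)$-category of categories.

A **pseudo-algebra** is a $T$-algebra there, that is, a product-preserving pseudofunctor $T\to\mathbf{Cat}$. A **formal diagram** is an element of a fundamental group of some $P^1(n)$. Concretely, it is a closed composite of instances of the given isomorphisms and their inverses.

**Corollary 7.1.** *For an admissible Lawvere theory $T$, the following are equivalent.*

1. *$T$ is meet-semidistributive.*
2. *For every presentation $(\Sigma,E)$, all formal diagrams commute in all $(\Sigma,E)$-categories.*
3. *The same holds for at least one presentation.*
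4. *Objects of pseudo-$T$-algebras have no non-trivial automorphisms.*

*In this case every $(\Sigma,E)$-category is a pseudo-algebra, and is equivalent to a strict algebra.*

*Proof.* Under (1) we have $P^1\simeq T$. This gives (2), and it identifies $(\Sigma,E)$-categories with pseudo-algebras. Clearly (2) implies (3).

Assume (3). The fundamental groupoid of the free model $P^1(n)$ is a $(\Sigma,E)$-category. In it, a formal diagram evaluated at the generators is the loop that defines the diagram. So $\tau_{\le1}P^1$ is discrete. By Corollary 2.4, $T$ has dimension $\le1$, and Theorem B gives (1).

The maximal subgroupoid of a pseudo-algebra is a model of $T$. Hence (1) implies (4), by Corollary 3.4. If (1) fails, a non-zero module gives the groupoid $\coprod_aBM_a$, which violates (4).

Finally, under (4) isomorphisms between objects are unique. Identifying isomorphic objects gives an equivalent category, on which all the structural isomorphisms are identities. ∎

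Thus an admissible structure can dispense with coherence axioms over $\mathbf{Cat}$ itself only if it forbids all automorphisms. In every other case one must either impose axioms or change the base, as in [H].

## 8. Finite algebras

**Corollary 8.1.** *Let $\mathbf A$ be a finite algebra of finite signature with a Taylor term. Its theory has a coherent presentation with finitely many cells in total if and only if $\mathbf A$ is finitely based and generates a meet-semidistributive variety. No algorithm decides this property of $\mathbf A$.*

*Proof.* The theory of $\mathbf A$ is locally finite, hence admissible. A finite coherent presentation is finite-dimensional, and its 0-cells and 1-cells give a finite ordinary presentation. Both directions of the equivalence now follow from Theorem B.

McKenzie [McK] proved that the finite basis property is undecidable for a family of finite algebras with a semilattice operation. Such algebras generate meet-semidistributive varieties, so for them the two properties coincide. ∎

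Lattices, Boolean rings and lattice-ordered groups need no coherence conditions at all. Every non-trivial variety of groups needs conditions in every dimension. So does the variety of every finite quasigroup with a non-trivial abelian congruence.

**Remark 8.2.** The dividing line also appears in constraint satisfaction. Consider a finite relational structure, of finite signature, which has all singletons among its relations and has a Taylor polymorphism. Its constraint problem is solvable by local consistency exactly when its polymorphism clone generates a meet-semidistributive variety [LZ, BK]. By Theorem B, this holds exactly when that clone is finite-dimensional as a theory.

## 9. The hypotheses

The theory of sets is locally finite, has no cells, and has all spaces as models. So the Taylor condition cannot be omitted. We do not classify the finite-dimensional locally finite theories that lack a Taylor term.

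Nor does a Taylor term suffice on its own.

**Proposition 9.1.** *The theory of one ternary operation subject to $m(x,x,y)=y=m(y,x,x)$ has dimension $\le2$, although it has non-zero modules.*

*Proof.* Any non-zero abelian group, with $m(x,y,z)=x-y+z$, is a module over the one-element algebra.

Let $P$ have the following cells:

- a 0-cell $m$;
- a 1-cell for each of the two equations;
- a 2-cell identifying the two resulting paths from $m(x,x,x)$ to $x$.

For a space $Y$, let $W(Y)=Y^2\amalg_YY^2$ be the homotopy pushout of two diagonals. It maps to $Y^3$ by $(x,x,y)$ and $(y,x,x)$, and to $Y$ by $y$. A $P$-model is a space $Y$ with a homotopy extension of $W(Y)\to Y$ along $W(Y)\to Y^3$.

Let $A$ be the ordinary free algebra on a finite set $X$. It consists of the terms in which neither equation can be applied from left to right, so $m$ maps $A^3\setminus W(A)$ bijectively onto $A\setminus X$. A map of $P$-models $A\to Y$ is a map $g$ together with a path from $g(m(a,b,c))$ to $m(ga,gb,gc)$ for each triple outside $W(A)$.

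Induct on the height of terms. Each element of $A\setminus X$ contributes a point of $Y$ together with a path to a point already determined, and this is a contractible choice. The space of such maps is therefore $Y^X$. Hence $A$ is the free $P$-model on $X$, and $P$ is discrete. ∎
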